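\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\br}{{\boldsymbol{r}}}
\newcommand{\pol}{\mathcal{M}_{\br}}
\newcommand{\po}{\mathfrak{PO}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Mat}{\operatorname{Mat}}

\title[Non-displaceable fibers of bending systems]
{Non-displaceable fibers of bending systems on polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

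\begin{document}

\begin{abstract}
We determine which fibers of the bending systems on polygon spaces are stably displaceable, for all side lengths and all triangulations, singular fibers included. A fiber is stably non-displaceable if and only if it lies over the valuation of a critical point of the potential function of Nohara and Ueda. This is equivalent to an elementary condition on the lengths in the triangulation.
\end{abstract}

\maketitle

\section{Introduction}

For positive real numbers $\br=(r_1,\dots,r_n)$ with $n\ge3$, let
\[
 \pol=\Bigl\{(x_1,\dots,x_n)\in\prod_{i=1}^nS^2(r_i)\Bigm| \sum_i x_i=0\Bigr\}\Big/SO(3)
\]
be the space of closed polygons in $\bR^3$ with these side lengths. A triangulation $\Gamma$ of a convex $n$-gon selects $n-3$ diagonals. Their lengths form the \emph{bending system} on $\pol$, a completely integrable system due to Kapovich and Millson \cite{KM} and Klyachko \cite{Kl}. We regard a point $u$ of its image $\Delta_\Gamma(\br)$ as an assignment of a length $u(a)$ to every side and diagonal $a$, and write $L_\Gamma(u)$ for the fiber over $u$. The regular fibers are Lagrangian tori. The singular fibers, described by Bouloc \cite{Bo}, include Lagrangian spheres and copies of $SO(3)$.

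A compact subset $A$ of a symplectic manifold $M$ is \emph{stably displaceable} if, for some $m\ge0$, a compactly supported Hamiltonian isotopy of $M\times T^*T^m$ displaces $A\times T^m$ from itself. Otherwise $A$ is \emph{stably non-displaceable}, and in particular it is non-displaceable. The definition is often made with $m=1$; we allow any $m$. Its meaning for singular $\pol$ is explained in Section \ref{sc:polygon}. The problem solved in this paper is to decide which fibers $L_\Gamma(u)$ are stably displaceable.

For toric manifolds, non-displaceable fibers are found as critical points of potential functions \cite{FOOO11}. Nohara and Ueda \cite{NU} lifted the bending systems to the Grassmannian $\Gr(2,n)$, and showed by toric degeneration that the potential function there is
\begin{equation}\label{eq:po}
 \po_\Gamma=\sum_{\text{triangles}}\left(\frac{y(b)y(c)}{y(a)}+\frac{y(a)y(c)}{y(b)}+\frac{y(a)y(b)}{y(c)}\right),
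\end{equation}
where $a,b,c$ are the sides of a triangle of $\Gamma$. They pointed out that their method does not reach $\pol$, whose degenerations need not be Fano and need not have small resolutions. We show that \eqref{eq:po} nevertheless governs the fibers in every polygon space exactly.

The \emph{defect} of a triangle $P$ with sides $a,b,c$ is
\[
 \delta(P)=u(a)+u(b)+u(c)-2\max\{u(a),u(b),u(c)\}\ge0,
\]
the smallest slack in its three triangle inequalities. We call $P$ \emph{strict} if it has exactly one longest side, and \emph{tied} otherwise. Let $\Lambda$ be the Novikov field over $\bC$, with parameter $T$ and valuation $\val$. Our main result is the following:

\begin{thm}\label{th:main}
For any $\br$, any triangulation $\Gamma$ and any $u\in\Delta_\Gamma(\br)$, the following are equivalent.
\begin{enumerate}
\item[(i)] The fiber $L_\Gamma(u)$ is stably non-displaceable.
\item[(ii)] Every strict triangle has the largest defect among all triangles of $\Gamma$.
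\item[(iii)] There are $y(a)\in\Lambda^\times$ with $\val y(a)=u(a)$ for all sides and diagonals $a$, such that $\partial\po_\Gamma/\partial y(d)=0$ for every diagonal $d$.
\end{enumerate}
\end{thm}

No genericity or monotonicity is assumed. For generic side lengths the answer is a finite set:

\begin{cor}\label{cr:generic}
Suppose that $r_1,\dots,r_n$ are linearly independent over $\bQ$. Then the stably non-displaceable fibers are Lagrangian tori. They correspond bijectively to the solutions of
\begin{equation}\label{eq:signs}
 \sum_{r_i>\rho}\epsilon_i(r_i-\rho)=0,\qquad 0<\rho<\max_i r_i,\quad \epsilon_i=\pm1,
\end{equation}
taken up to a simultaneous change of the signs. In particular, their number is finite and does not depend on $\Gamma$.
\end{cor}

In the monotone equilateral case they come in large families:

\begin{cor}\label{cr:equilateral}
Let $n$ be odd and $\br=(1,\dots,1)$. Then $L_\Gamma(u)$ is stably non-displaceable if and only if every triangle is tied. In particular, $\pol$ contains a family of pairwise disjoint non-displaceable Lagrangian tori depending on $(n-3)/2$ parameters.
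\end{cor}

For the integrable system $\Psi_\Gamma$ of \cite{NU} we obtain a necessary condition:

\begin{cor}\label{cr:Gr}
A fiber of $\Psi_\Gamma:\Gr(2,n)\to\bR^{2n-4}$ is stably displaceable unless its $n$ side lengths are equal and condition {\rm(ii)} holds.
\end{cor}

The existence of at least one non-displaceable fiber in a smooth $\pol$ follows from a general theorem of Entov and Polterovich \cite{EP06}. When the bending system is toric, sufficient conditions for non-displaceability are given by Fukaya, Oh, Ohta and Ono \cite{FOOO11} and by Woodward \cite{Wo}. Sufficient conditions for displaceability are given by the probes of McDuff \cite{Mc} and their extensions \cite{ABM}. For general toric manifolds these two kinds of criteria leave a gap.

Among non-toric cases, the segment of non-displaceable tori in $S^2\times S^2$ found in \cite{FOOO12} is an instance of Theorem \ref{th:main} with $n=5$ (Example \ref{ex:S2S2}). Related four-dimensional systems are studied in \cite{KO,HS}. Kim, Lau and Zheng \cite{KLZ} computed disk potentials of monotone tori in equilateral polygon spaces. For Gelfand--Cetlin systems, a non-displaceable torus is found in \cite{NNU} and continuous families in \cite{CKO}. We know of no earlier classification covering all polygon spaces.

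The proof does not compute Floer cohomology in $\pol$. Its basic tool is a gluing property: a compact union of stably displaceable fibers of a commuting family of functions is stably displaceable. Hence stable non-displaceability passes from one triangulation to any other, with the lengths of the common diagonals unchanged. Two changes of triangulation and a single probe then give (i) $\Rightarrow$ (ii).

For the converse we obtain $\pol$ from a linear torus action by further reduction. Deducing non-displaceability in a quotient from non-displaceability upstairs is the method of Abreu and Macarini \cite{AM}. The new point is to enlarge the linear model so that the length of a diagonal, which is not a toric coordinate, is forced by one that is. The only Floer-theoretic input is the toric criterion of \cite{Wo,WW}.

We do not decide which of the stably displaceable fibers are displaceable without stabilization. We also do not claim a converse to Corollary \ref{cr:Gr}.

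This paper is organized as follows. Section \ref{sc:polygon} sets up invariant Hamiltonians, and Section \ref{sc:gluing} proves the gluing property. The implication (i) $\Rightarrow$ (ii) is proved in Section \ref{sc:whitehead}. Section \ref{sc:toric} prepares the linear models, which are used in Section \ref{sc:nondisp} to prove (ii) $\Rightarrow$ (i). The equivalence of (ii) and (iii) is proved in Section \ref{sc:potential}, and the corollaries in Section \ref{sc:examples}.

\section{Polygon spaces and invariant Hamiltonians}\label{sc:polygon}

For a complex coordinate $\zeta$, the \emph{action} $\ell=|\zeta|^2/2$ generates the standard rotation of period $2\pi$. We identify $\mathfrak{su}(2)^*$ with $\bR^3$ in such a way that the moment map $x:\bC^2\to\bR^3$ of $SU(2)$ satisfies
\[
 |x|=(\ell_++\ell_-)/2,\qquad z(x)=(\ell_+-\ell_-)/2.
\]
Here $\ell_\pm$ are the two actions, and $z$ is the third coordinate on $\bR^3$, which we call the \emph{height}. Then $\pol$ is the reduction of $V=(\bC^2)^n$ by $K=SU(2)\times T^n$ at the level $\sum x_i=0$, $|x_i|=r_i$; see \cite{HK}.

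We identify a triangulation with its dual trivalent tree. Thus vertices are triangles, and edges are sides or diagonals. It is convenient to allow all trivalent trees with leaves labeled $1,\dots,n$, since each becomes a triangulation after relabeling. An edge $a$ splits the leaves into two sets, and we let $I_a$ be the one not containing $n$. The functions
\begin{equation}\label{eq:system}
 \Bigl|\sum_{i=1}^n x_i\Bigr|^2,\qquad |x_1|,\dots,|x_n|,\qquad \Bigl|\sum_{i\in I_d}x_i\Bigr|^2\quad(d\text{ a diagonal})
\end{equation}
on $V$ are smooth, $K$-invariant and Poisson commutative, and together they form a proper map. The preimage $F_\Gamma(u)\subset V$ of $L_\Gamma(u)$ is a fiber of this map.

\begin{df}
Let a compact group $K$ act on a symplectic manifold $V$. A compact invariant set $A\subset V$ is \emph{stably $K$-displaceable} if, for some $m$, the set $A\times T^m$ is displaced by the flow of a compactly supported, time-dependent, $K$-invariant Hamiltonian on $V\times T^*T^m$.
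\end{df}

This property is inherited by compact invariant subsets of a small neighborhood of $A$. It is also preserved when $K$ is replaced by a closed subgroup.

Suppose that $A$ lies in the preimage of a coadjoint orbit under the moment map. The flow induced on the reduced space by an invariant Hamiltonian depends only on the function induced there, even if the reduced space is singular \cite{SL}. So stable $K$-displaceability of $A$ is a property of its image in the reduced space, and it is preserved by reduction in stages and by the shifting trick. In particular, for smooth $\pol$ the fiber $L_\Gamma(u)$ is stably displaceable if and only if $F_\Gamma(u)$ is stably $K$-displaceable. For singular $\pol$ we take this as the definition.

We will often displace a set by displacing its image under an equivariant Poisson map. If the image lies in an embedded invariant symplectic leaf, an invariant Hamiltonian displacing it there can be extended and pulled back. In our applications the source is a vector space, and the group contains a circle with proper moment map. So the pulled-back flow is complete and can be cut off. The displacements themselves come from the following two-dimensional form of a probe \cite{Mc}.

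\begin{lem}\label{lm:probe}
Let $\Sigma$ be a symplectic surface with an effective circle action of period $2\pi$, whose moment map $h$ has image $[\alpha,\beta)$. Assume that each level set is one orbit and that $h^{-1}(\alpha)$ is a point. Then $h^{-1}(c)$ is displaceable if $c-\alpha<\beta-c$.
\end{lem}

\begin{proof}
The surface is an open disk of area $2\pi(\beta-\alpha)$. The level set is a point, or it bounds a disk of less than half this area.
\end{proof}

\section{Unions of stably displaceable fibers}\label{sc:gluing}

In this section all functions and isotopies are $K$-invariant, and all Hamiltonians have compact support. The next lemma combines the commutator estimate of Eliashberg and Polterovich \cite{EP93} with Polterovich's suspension of loops \cite{Po}.

\begin{lem}\label{lm:suspension}
Let $F_1,\dots,F_N$ be Hamiltonians on a symplectic manifold $X$, and let $\psi_1,\dots,\psi_N$ be Hamiltonian diffeomorphisms. Assume that the $2N$ functions $F_i$ and $F_i\circ\psi_i^{-1}$ Poisson commute, and that
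\[
 G=\sum_i(F_i-F_i\circ\psi_i^{-1})
\]
is positive on a compact set $A$. Then for every $R$, some Hamiltonian diffeomorphism of $X\times T^*S^1$ maps $A\times\{|p|\le1\}$ into $\{p>R\}$. Here $p$ is the fiber coordinate of $T^*S^1$.
\end{lem}

\begin{proof}
Let $f_{i,t}$ be the flow of $F_i$, and let $\psi_{i,s}$, $0\le s\le1$, be a Hamiltonian isotopy from the identity to $\psi_i$. Put
\[
 c(t,s)=\prod_i f_{i,t}\,\psi_{i,s}\,f_{i,t}^{-1}\,\psi_{i,s}^{-1}.
\]
Then $c(0,s)=c(t,0)=\mathrm{id}$, and $g_t=c(t,1)$ is the flow of $G$. The Hamiltonian of the path $s\mapsto c(t,s)^{-1}$ is bounded by a constant independent of $t$.

Choose a smooth function $\beta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For each $t$,
\[
 \phi^t_\theta=c(t,\beta(\theta))^{-1}\circ g_{t\theta}
\]
is a smooth loop parametrized by $\theta\in\bR/\mathbb{Z}$, and it is constant for $t=0$. Since $G$ is preserved by its own flow, the Hamiltonian $H^t_\theta$ of this loop satisfies
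\begin{equation}\label{eq:shift}
 \bigl|H^t_\theta(\phi^t_\theta(x))-tG(x)\bigr|\le C
\end{equation}
with $C$ independent of $t$, $\theta$ and $x$.

For the appropriate choice of sign of $p$, the suspensions
\[
 (x,\theta,p)\longmapsto\bigl(\phi^t_\theta(x),\ \theta,\ p+H^t_\theta(\phi^t_\theta(x))\bigr)
\]
are symplectomorphisms. They form a Hamiltonian isotopy in $t$. Its Hamiltonian at $(x,\theta,p)$ is the Hamiltonian of the path $t\mapsto\phi^t_\theta$ at $x$. By \eqref{eq:shift}, for large $t$ it moves $A\times\{|p|\le1\}$ into $\{p>R\}$. It remains to cut off the Hamiltonian for large $|p|$.
\end{proof}

\begin{prop}\label{pr:gluing}
Let $\Phi:V\to\bR^k$ be a proper smooth $K$-invariant map with Poisson commuting components, and let $A\subset V$ be a compact invariant set. If $A$ is not stably $K$-displaceable, then some fiber of $\Phi$ which meets $A$ is not stably $K$-displaceable.
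\end{prop}

\begin{proof}
Suppose that all fibers meeting $A$ are stably $K$-displaceable. Since $\Phi$ is proper, there are bounded open sets $U_1,\dots,U_N$ covering $\Phi(A)$, an integer $m$ and $\varepsilon>0$ such that each
\[
 S_i=\Phi^{-1}(\overline{U}_i)\times\{|p|\le\varepsilon\}\subset X:=V\times T^*T^m
\]
is displaceable. Choose functions $f_i\ge0$ supported in $U_i$ whose sum is positive on $\Phi(A)$.

Take a function $F$ equal to $1$ on $S_i$ whose support is displaced by some $\psi$. Then $F$ and $F\circ\psi^{-1}$ have disjoint supports, and their difference equals $1$ on $S_i$. By Lemma \ref{lm:suspension}, the set
\[
 S_i'=S_i\times\{|p'|\le1\}\subset X\times T^*S^1
\]
can be moved arbitrarily far in the direction of the new fiber coordinate $p'$. Hence we can choose Hamiltonian diffeomorphisms $\psi_1,\dots,\psi_N$ of $X\times T^*S^1$ one after another, so that the sets $\psi_i(S_i')$ are disjoint from each other and from $\{|p'|\le1\}$.

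Let $\chi(p,p')\ge0$ be supported in $\{|p|\le\varepsilon,\ |p'|\le1\}$ with $\chi(0,0)=1$, and put $F_i=(f_i\circ\Phi)\chi$. These functions commute. The support of $F_i\circ\psi_i^{-1}$ is disjoint from the supports of the other $2N-1$ functions. The resulting function $G$ is positive on $A\times T^{m+1}$. A second application of Lemma \ref{lm:suspension} displaces $A\times T^{m+2}$.
\end{proof}

Applying this to $A=F_\Gamma(u)$ and to the map \eqref{eq:system} of another tree, we obtain:

\begin{cor}\label{cr:move}
Let $L_\Gamma(u)$ be stably non-displaceable, and let $\Gamma'$ be any trivalent tree with the same leaves. Then there is a stably non-displaceable fiber $L_{\Gamma'}(u')$ such that $u'(a')=u(a)$ whenever $I_{a'}=I_a$.
\end{cor}

\section{Whitehead moves and displaceable fibers}\label{sc:whitehead}

We will use two elementary facts about the defect. The defect of a tied triangle equals the length of its shortest side. The defect of a strict triangle is smaller than the length of each of its sides.

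\begin{lem}\label{lm:adjacent}
If a strict triangle $P$ is adjacent to a triangle $P'$ with $\delta(P')>\delta(P)$, then $L_\Gamma(u)$ is displaceable.
\end{lem}

\begin{proof}
Let $d$ be the common side. Let $a_1,a_2$ be the other sides of $P$, and $a_3,a_4$ those of $P'$. Their lengths are positive. Summing the $x_i$ over the four branches beyond $a_1,\dots,a_4$ gives an equivariant Poisson map $(X_1,\dots,X_4):V\to(\bR^3)^4$. It therefore suffices to displace the level $h=u(d)$ of $h=|X_1+X_2|$ in the space of quadrilaterals with side lengths $u(a_1),\dots,u(a_4)$.

The range of $h$ is the interval cut out by the six triangle inequalities of $P$ and $P'$, each of the form $\pm h+\mathrm{const}\ge0$. At $h=u(d)$ exactly one of the six slacks equals $\delta(P)$, and the other five are larger. So one endpoint of the interval is at distance $\delta(P)$ from $u(d)$, and the other is farther away.

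Remove the farther endpoint. Over the remaining interval the triangle with sides $u(a_3),u(a_4),h$ is non-degenerate. Hence the space of quadrilaterals is smooth there, and $h$ generates the bending circle action. Lemma \ref{lm:probe} applies to $h$ or to $-h$.
\end{proof}

\begin{proof}[Proof of {\rm(i) $\Rightarrow$ (ii)}]
Suppose that $L_\Gamma(u)$ is stably non-displaceable, that $P$ is strict with defect $\rho$, and that $\delta(P')>\rho$. By Lemma \ref{lm:adjacent}, $P$ and $P'$ are not adjacent. Let $a$ and $b$ be the first and last edges of the path from $P$ to $P'$. Both are longer than $\rho$.

There is a tree which contains $P$ and $P'$, with the same splittings of the leaves along their six sides, and in which $a$ and $b$ are sides of one triangle $P''=(a,b,c)$. By Corollary \ref{cr:move} we may assume that $\Gamma$ is this tree. Lemma \ref{lm:adjacent} for the pair $(P,P'')$ gives $\delta(P'')\le\rho$. The same lemma for $(P'',P')$ then shows that $P''$ is tied. Therefore
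\begin{equation}\label{eq:middle}
 u(c)\le\rho<u(a)=u(b).
\end{equation}

Write $P'=(b,b',b'')$. Perform the Whitehead move which replaces $b$ by an edge $\tilde b$ separating $\{c,b'\}$ from $\{a,b''\}$. Corollary \ref{cr:move} gives a stably non-displaceable fiber for the new tree in which all other lengths are unchanged. The two new triangles are
\[
 P_1=(a,\tilde b,b''),\qquad P_2=(\tilde b,c,b'),
\]
and $P_1$ is adjacent to both $P$ and $P_2$.

Put $t=|u(\tilde b)-u(b')|$. The defect is $1$-Lipschitz in each side, and $u(a)=u(b)$. Hence
\[
 \delta(P_1)\ge\delta(P')-t>\rho-t.
\]
If $t=0$, this contradicts Lemma \ref{lm:adjacent} for $(P,P_1)$. If $t>0$, then $P_2$ is strict, because $u(b')\ge\delta(P')>u(c)$. Moreover
\[
 \delta(P_2)=u(c)-t\le\rho-t<\delta(P_1),
\]
which contradicts Lemma \ref{lm:adjacent} for $(P_2,P_1)$.
\end{proof}

\section{Linear models}\label{sc:toric}

Let a torus $H$ with Lie algebra $\frakh$ act linearly on $\bC^N$. We assume that the weights $w_1,\dots,w_N$ span $\frakh^*$ and lie in an open half-space. Let $L\subset\bC^N$ be the product torus with actions $\ell_1,\dots,\ell_N>0$. We call $L$ \emph{balanced} if there is an element $\xi\in\frakh\otimes\Lambda$ such that the numbers $Y_j=\langle w_j,\xi\rangle$ satisfy
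\[
 \val Y_j=\ell_j\qquad(j=1,\dots,N).
\]

\begin{thm}[Woodward \cite{Wo}, Wilson and Woodward \cite{WW}]\label{th:woodward}
Assume that $\sum_j\ell_jw_j$ is a regular value of the moment map of $H$. If $L$ is balanced, then $L/H$ is non-displaceable in the quotient toric orbifold.
\end{thm}

In \cite{Wo,WW} and \cite[Section 3]{ABM}, the hypothesis is that the bulk-deformed potential
\[
 \sum_j e^{\langle v_j,\beta\rangle+\alpha_j}\,T^{\ell_j}
\]
has a critical point $\beta$ for some $\alpha_j$ of non-negative valuation. Here $v_j$ is the image of the $j$-th basis vector in $\bR^N/\frakh$, and inequalities which do not define facets of the moment polytope are allowed. For balanced $L$, write $Y_j=e^{\alpha_j}T^{\ell_j}$. Then $\sum_j Y_jv_j=0$, so that $\beta=0$ is a critical point. For smooth quotients the criterion goes back to \cite{FOOO11}.

We need a version which is stable and does not require regularity.

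\begin{prop}\label{pr:balanced}
A balanced torus is not stably $H$-displaceable.
\end{prop}

\begin{proof}
A displacement in $\bC^N\times T^*T^m$ has compact support. So we may replace each $T^*S^1$ by a large sphere, and its zero section by the equator. The sphere is a reduction of $\bC^2$ by a circle, and the equator comes from a balanced torus. It is therefore enough to show that no $H$-invariant Hamiltonian displaces a balanced torus $L\subset\bC^N$.

Let $d=\dim H$, $\lambda=\sum_j\ell_jw_j$ and $\ell_0=\min_j\ell_j$. Then $\val\langle w,\xi\rangle=\ell_0$ for all $w\in\frakh^*$ outside a proper subspace. Add $d$ coordinates of action $\ell_0$, whose integral weights $w_1',\dots,w_d'$ are linearly independent, avoid this subspace, and lie in the given half-space. The enlarged torus is balanced, and an invariant displacement of $L$ pulls back to one of the enlarged torus.

The new level $\lambda+\ell_0\sum_k w_k'$ is singular only if it lies in a proper subspace spanned by some of the weights. Such a set of weights omits some $w_k'$. For fixed values of the other weights, this confines $w_k'$ to a proper affine subspace. Hence the bad choices of $(w_1',\dots,w_d')$ lie in a real algebraic hypersurface. The lattice points of an open cone are Zariski dense, so there is a good choice, and Theorem \ref{th:woodward} applies.
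\end{proof}

We now describe the piece which will be inserted along diagonals. Let $SU(2)\times SU(2)$ act on $\Mat_2=\bC^2\otimes\bC^2$, with moment maps $X$ and $X'$. Let $\ell_{\epsilon\epsilon'}$, $\epsilon,\epsilon'\in\{\pm\}$, be the actions of the entries of $A\in\Mat_2$. Let $\lambda_1\ge\lambda_2$ be the eigenvalues of $AA^*/2$, and put $t=\lambda_1+\lambda_2=\sum\ell_{\epsilon\epsilon'}$. Then
\[
 |X|=|X'|=\frac{\lambda_1-\lambda_2}2,\qquad
 z(X)=\frac12\sum\epsilon\,\ell_{\epsilon\epsilon'},\qquad
 z(X')=\frac12\sum\epsilon'\ell_{\epsilon\epsilon'}.
\]

\begin{lem}\label{lm:cotangent}
In the reduction of $\Mat_2$ by scalar multiplication at level $t>0$, the open set $\{|X|<t/2\}$ is equivariantly symplectomorphic to the set of covectors of length less than $t/2$ in $T^*SO(3)$.
\end{lem}

\begin{proof}
The condition $|X|<t/2$ means that $A$ is invertible. Write $A=gQ^{1/2}$ with $g\in U(2)$ and $Q>0$. The Liouville form becomes
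\[
 \tfrac12\operatorname{Im}\tr(A^*dA)=\tfrac12\operatorname{Im}\tr(Q\,g^{-1}dg).
\]
So $GL_2(\bC)$ is the set of positive definite covectors in $T^*U(2)$. Now reduce by the center.
\end{proof}

The following three lemmas determine lengths from toric data. In the first one, $\ell_0$ is the action of an additional coordinate $\zeta\in\bC$.

\begin{lem}\label{lm:bridge}
Fix $t>0$ and $0<\ell_0<t/2$. For $c\ne t/2-\ell_0$, the subset of $\Mat_2\times\bC$ with the given values of $t$ and $\ell_0$ and with $|X|=c$ is displaceable. The Hamiltonian can be chosen invariant under $SU(2)\times SU(2)$ and under the circle generated by $t+2\ell_0$.
\end{lem}

\begin{proof}
The invariant functions $t$, $\operatorname{Re}\det A$ and $\operatorname{Im}\det A$ span a copy of $\mathfrak{sl}_2(\bR)$ under the Poisson bracket. Its Casimir function is $t^2-|\det A|^2=4|X|^2$. Consider the leaf $|X|=c$, $t>0$. On it, the function $\lambda_2=t/2-c$ rotates $\det A$ with period $2\pi$. The leaf is a plane centered at $\lambda_2=0$ if $c>0$, and a punctured plane if $c=0$.

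Reduce the product of the leaf with $\bC$ by the circle generated by $\lambda_2+\ell_0$. The result is a sphere with poles $\lambda_2=0$ and $\ell_0=0$, where the first pole is missing if $c=0$. Our set maps to a level of $\lambda_2$ on which $\lambda_2\neq\ell_0$. If $c=0$, then $\lambda_2=t/2>\ell_0$. So in all cases the nearer pole is present, and Lemma \ref{lm:probe} applies.
\end{proof}

In the next two lemmas the circle acts on $S^2(c_1)\times S^2(c_2)\ni(X_1,X_2)$ by simultaneous rotation about the vertical axis, and Hamiltonians are invariant under it.

\begin{lem}\label{lm:height}
Let $z_1,z_2\ne0$ and $c_1-|z_1|\ne c_2-|z_2|$. Then $\{z(X_1)=z_1,\ z(X_2)=z_2\}$ is displaceable.
\end{lem}

\begin{proof}
On the reduced space at total height $z_1+z_2$, the range of $z(X_1)$ is cut out by four inequalities. Their slacks at our level are $c_1\pm z_1$ and $c_2\pm z_2$, and exactly one of these is smallest. At the corresponding endpoint only one of the two vectors is vertical, so the reduced space is smooth there. Apply Lemma \ref{lm:probe}.
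\end{proof}

\begin{lem}\label{lm:max}
Let $c_1>c_2>0$ and $c\ne c_1$. Then $\{z(X_1+X_2)=0,\ |X_1+X_2|=c\}$ is displaceable.
\end{lem}

\begin{proof}
The reduced space at height $0$ is a smooth sphere. The function $|X_1+X_2|$ is the moment map of an effective circle action on it, with range $[c_1-c_2,c_1+c_2]$. The midpoint of this interval is $c_1$.
\end{proof}

\section{Non-displaceable fibers}\label{sc:nondisp}

In this section we prove (ii) $\Rightarrow$ (i). Condition (ii) holds if and only if there is $\rho\ge0$ such that
\begin{equation}\label{eq:rho}
 \delta(P)=\rho\ \text{ for all strict }P,\qquad \delta(P)\le\rho\ \text{ for all tied }P.
\end{equation}
We hang the tree $\Gamma$ from the leaf $n$, so that every triangle has one upper and two lower sides.

\subsection*{Step 1: Perturbation}

We may assume that $\rho>0$, that all lengths are positive, and that no triangle is equilateral. Indeed, stable $K$-displaceability of $F_\Gamma(u)$ is an open condition on all the lengths, including $\br$. So it suffices to approximate $(u,\rho)$ by solutions $(u',\rho')$ of \eqref{eq:rho} with these additional properties.

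Increase $\rho$ and $r_n$ slightly, and proceed downward. Suppose that the upper side $a$ of a triangle has received a positive length $u'(a)$ close to $u(a)$. There are three cases.
\begin{itemize}
\item If the triangle is strict, adjust one lower side so that the defect becomes $\rho'$.
\item If it is tied and $a$ is a longest side, give another longest side the length $u'(a)$. Give the third side a nearby positive length smaller than both $u'(a)$ and $\rho'$.
\item If it is tied and $a$ is shorter than the other two sides, leave them unchanged when $u'(a)\le\rho'$. Otherwise lengthen one of them by $u'(a)-\rho'$, which produces a strict triangle of defect $\rho'$.
\end{itemize}
This gives the required approximation, and we drop the primes.

\subsection*{Step 2: Blocks and heights}

Call an edge \emph{long} if $u(a)>\rho$, and \emph{short} otherwise. All sides of a strict triangle are long.

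In each triangle choose a lower side, called its \emph{exit}. In a tied triangle we require the exit to be one of the two longest sides; at least one of them is a lower side. Following exits partitions the triangles into downward paths, which we call \emph{blocks}. A block $B$ has the form
\[
 P_j=(a_{j-1},b_j,a_j),\qquad j=1,\dots,k,
\]
where $a_j$ is the exit of $P_j$ and $a_k$ is a leaf. We put $b_0=a_0$ and call $b_0,\dots,b_k$ the \emph{inputs} of $B$. An input is either a leaf, or a diagonal which is an input of two blocks. In the second case we call it a \emph{bridge}.

In every triangle, one of the three numbers $\max\{u(a)-\rho,0\}$ is the sum of the other two, by \eqref{eq:rho}. Hence in each block we can choose real numbers $z(b_j)$ such that, with $z(a_j)=z(b_0)+\dots+z(b_j)$,
\begin{equation}\label{eq:heights}
 |z(a)|=\max\{u(a)-\rho,0\}
\end{equation}
for all edges $a$ of the block. The blocks and bridges form a tree, and all signs in a block can be reversed. So we can also arrange that the two numbers attached to each bridge are opposite.

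\subsection*{Step 3: A balanced torus}

Let $\widehat V$ be the product of the following factors:
\begin{itemize}
\item a copy of $\bC^2$ for each leaf which is an input;
\item a copy of $\Mat_2\times\bC$ for each bridge;
\item an auxiliary copy of $\bC^2$ for each block $B$, with moment map $X_B$.
\end{itemize}
Each input $b$ of a block then has a vector $X(b):\widehat V\to\bR^3$. For a leaf it is the moment map of $\bC^2$. For a bridge it is $X$ in the lower block and $X'$ in the upper block. Put $X(a_j)=X(b_0)+\dots+X(b_j)$.

Let $H$ be the torus with the following circle factors. For each $\bC^2$ there is the circle of scalars. For each bridge there is the circle generated by $t+2\ell_0$. For each block there is the circle generated by $2z(X(a_k)+X_B)$.

We define a product torus $L\subset\widehat V$. Fix $\sigma>\rho+\sum_i r_i$. On the factor of an input leaf $b$, take
\[
 \ell_\pm=u(b)\pm z(b).
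\]
Treat each auxiliary factor as a leaf with $u=\rho+1$ and $z=1$. For a bridge of length $u$, whose number in the lower block is $z$, take
\[
 \ell_{++}=\ell_{--}=\rho,\qquad
 \ell_{+-}=\sigma+|z|+z,\qquad
 \ell_{-+}=\sigma+|z|-z,\qquad
 \ell_0=\sigma+\rho+|z|-u.
\]
On $L$ every input vector $X(b)$ has height $z(b)$, and every bridge satisfies
\begin{equation}\label{eq:bridge}
 t/2=\sigma+\rho+|z|,\qquad t/2-\ell_0=u>0.
\end{equation}
Note that $\ell_0\ge\sigma$, with equality if the bridge is long.

We claim that $L$ is balanced. An element $\xi\in\frakh\otimes\Lambda$ consists of a number $\kappa_B$ for each block and a number $\tau$ for each factor of $\widehat V$. Take
\[
 \kappa_B=T^\rho+k_BT^\sigma,
\]
where $k_B$ is the number of bridges on the path from $B$ to the top block.

On a factor $\bC^2$ in the block $B$ we have $Y_\pm=\tau\pm\kappa_B$. We take
\[
 \tau=\begin{cases}
 -\operatorname{sign}(z)\,\kappa_B+T^{u+|z|}&\text{if }z\ne0,\\
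 2T^{u}&\text{if }z=0.
 \end{cases}
\]
In the first case $u-|z|=\rho$, and in the second case $u\le\rho$. In both cases $\val Y_\pm=u\pm z$.

On a bridge with lower block $B$ and upper block $B'$ we have $\kappa_B-\kappa_{B'}=T^\sigma$. Therefore
\[
 Y_{\pm\pm}=\tau\pm(\kappa_B+\kappa_{B'}),\qquad
 Y_{+-}=\tau+T^\sigma,\qquad
 Y_{-+}=\tau-T^\sigma,\qquad
 Y_0=2\tau.
\]
We take
\[
 \tau=\begin{cases}
 -\operatorname{sign}(z)\,T^\sigma+T^{\sigma+2|z|}&\text{if }z\ne0,\\
 2T^{\ell_0}&\text{if }z=0.
 \end{cases}
\]
In both cases the five valuations are the five prescribed actions. This proves the claim. By Proposition \ref{pr:balanced}, $L$ is not stably $H$-displaceable.

\subsection*{Step 4: From heights to lengths}

We now change the commuting family on $\widehat V$ several times. Each family is $H$-invariant and proper. After each change, Proposition \ref{pr:gluing} gives a fiber which is not stably $H$-displaceable and which keeps the values of all functions that were constant on the previous fiber.

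Start with the actions, whose fiber is $L$. On each $\bC^2$ they are equivalent to the length and height of the vector. On each bridge, replace the four functions $\ell_{\epsilon\epsilon'}$ by $t$, $z(X)$, $z(X')$ and $|X|^2$. By Lemma \ref{lm:bridge} and \eqref{eq:bridge}, the new fiber has $|X|=u$ on each bridge. So on this fiber every input vector $X(b)$ has length $u(b)$ and height $z(b)$.

Next treat the blocks one at a time. For $j=1,\dots,k$ in turn, replace the heights of $X(a_{j-1})$ and $X(b_j)$ by the height and the squared length of their sum $X(a_j)$. The family remains commutative, since each squared length in it is invariant under simultaneous rotation of its summands. The height of $X(a_j)$ on the new fiber is $z(a_j)$. We show by induction on $j$ that its length is $u(a_j)$.

If $a_j$ is long, then $z(a_j)\ne0$. Apply Lemma \ref{lm:height} to the pair $(X(a_j),X_B)$. Since $X_B$ has length $\rho+1$ and height $1$, the new fiber must satisfy
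\[
 |X(a_j)|=\rho+|z(a_j)|=u(a_j).
\]

If $a_j$ is short, then $z(a_j)=0$ and $P_j$ is tied. By the choice of exits, and since $P_j$ is not equilateral, the lengths $u(a_{j-1})$ and $u(b_j)$ are different, and the larger one equals $u(a_j)$. Lemma \ref{lm:max} for the pair $(X(a_{j-1}),X(b_j))$ gives $|X(a_j)|=u(a_j)$.

All Hamiltonians used here are $H$-invariant. In the end we obtain a set $\widehat F\subset\widehat V$ which is not stably $H$-displaceable, on which $t$ has the prescribed value for every bridge, and on which $|X(a)|=u(a)$ for every edge $a$ of $\Gamma$.

\subsection*{Step 5: Return to the polygon space}

Let $V^\circ$ be the product of the factors $\bC^2$ of the input leaves and the factors $\Mat_2$ of the bridges. Let $K^\circ$ be the product of the circles of scalars on these factors and of one copy of $SU(2)$ for each block. The latter acts on the inputs of the block with moment map $X(a_k)$. Let $F^\circ\subset V^\circ$ be the set where each $t$ has the prescribed value and $|X(a)|=u(a)$ for all edges $a$.

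The projection $\widehat V\to V^\circ$ maps $\widehat F$ into $F^\circ$, and $H$ acts on $V^\circ$ through $K^\circ$. Hence $F^\circ$ is not stably $K^\circ$-displaceable.

Consider the reduction of $V^\circ$ by $K^\circ$ along the coadjoint orbit over which $F^\circ$ lies. By the shifting trick, it is obtained by adding a sphere $S^2(u(a_k))$ to each block and reducing by its group $SU(2)$ at level zero. There is now one sphere $S^2(r_i)$ for each of the $n$ leaves.

On the zero level, the vector of a bridge is no longer than the sum of the side lengths below it, by induction from the bottom. This sum is less than $\sigma<t/2$. By Lemma \ref{lm:cotangent} we may therefore replace each bridge by $T^*SO(3)$. For a Hamiltonian $SO(3)$-manifold $N$, the reduction of $N\times T^*SO(3)$ by the diagonal action is $N$, with its original action. Using this at each bridge, from the bottom up, identifies the reduced space with $\pol$. Under this identification $|X(a)|$ becomes the length of the edge $a$, so the image of $F^\circ$ is $L_\Gamma(u)$.

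Hence $L_\Gamma(u)$ is stably non-displaceable, and (ii) $\Rightarrow$ (i) is proved. \qed

\section{Potential functions}\label{sc:potential}

For a triangle $P=(a,b,c)$, let $m_a=y(b)y(c)/y(a)$, and define $m_b$ and $m_c$ similarly. Their valuations are the three slacks of $P$. The contribution of $P$ to $y(a)\,\partial\po_\Gamma/\partial y(a)$ is
\[
 J_{P,a}=m_b+m_c-m_a.
\]
So the critical point equations say that $J_{P,d}=-J_{P',d}$ whenever $P$ and $P'$ share a diagonal $d$.

\begin{proof}[Proof of {\rm(iii) $\Rightarrow$ (ii)}]
Since $m_bm_c=y(a)^2$, the quantity
\[
 D_P=J_{P,a}^2-4y(a)^2=m_a^2+m_b^2+m_c^2-2(m_am_b+m_bm_c+m_cm_a)
\]
does not depend on the side $a$. At a critical point it therefore takes the same value $D$ on all triangles. We have $\val D_P\ge2\delta(P)$ for every $P$. Equality holds if $P$ is strict, because exactly one of $m_a,m_b,m_c$ then has the smallest valuation. This is (ii).
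\end{proof}

\begin{proof}[Proof of {\rm(ii) $\Rightarrow$ (iii)}]
Take $\rho$ as in \eqref{eq:rho} and put $\kappa=T^\rho$. For $s\in\Lambda^\times\setminus\{\pm1\}$, put $\nu(s)=\val(s-s^{-1})$. This is $-|\val s|$ if $\val s\ne0$, and it is non-negative otherwise. It is invariant under $s\mapsto s^{-1}$ and $s\mapsto-s$.

We choose three numbers $s_a,s_b,s_c$ for each triangle, such that
\[
 s_as_bs_c=1,\qquad \nu(s_e)=\rho-u(e)\quad(e=a,b,c),
\]
and such that the two numbers attached to a diagonal are related by $s\mapsto-s^{-1}$. This can be done from the top down. Suppose that $s_a$ is given on the upper side.
\begin{itemize}
\item If the triangle is strict, take $s_b=T^{\pm(u(b)-\rho)}$ with the sign for which $|\val(s_as_b)|=u(c)-\rho$.
\item If it is tied and $a,b$ are longest sides, then $\rho-u(c)\ge\max\{\nu(s_a),0\}$. A generic $s_c$ with $\nu(s_c)=\rho-u(c)$ satisfies $\nu(s_as_c)=\nu(s_a)$.
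\item If it is tied and $a$ is shorter than the other sides, then $\nu(s_a)\ge0$ and $\nu(s_a)>\rho-u(b)$. Any $s_b$ with $\nu(s_b)=\rho-u(b)$ satisfies $\nu(s_as_b)=\nu(s_b)$.
\end{itemize}
In each case the third number is determined by the product and has the required value of $\nu$.

Now put $y(a)=\kappa/(s_a-s_a^{-1})$. This is well defined on diagonals, and $\val y(a)=u(a)$. Write $C_a=(s_a+s_a^{-1})/(s_a-s_a^{-1})$. The relation $s_as_bs_c=1$ gives
\[
 m_a=-\frac\kappa2(C_b+C_c),\qquad\text{hence}\qquad J_{P,a}=-\kappa C_a.
\]
Since $C_a$ changes sign under $s_a\mapsto-s_a^{-1}$, the point $y$ is critical.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

\begin{rem}
The formula $y(a)^{-1}=\kappa^{-1}(s_a-s_a^{-1})$ is the law of sines. The numbers $y(a)^{-1}$ are the sides and diagonals of a planar polygon over $\Lambda$ inscribed in a circle, and $\rho$ is minus the valuation of its radius. So the stably non-displaceable fibers are indexed by tropicalizations of cyclic polygons.
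\end{rem}

\section{Examples}\label{sc:examples}

Suppose that \eqref{eq:rho} holds. As in Section \ref{sc:nondisp}, we can attach signed heights satisfying \eqref{eq:heights} to the oriented edges, so that the incoming heights at each triangle sum to zero. Let $z_i$ be the incoming height at the $i$-th leaf. Then
\begin{equation}\label{eq:flow}
 \sum_{i=1}^n z_i=0,\qquad \max\{u(a)-\rho,0\}=\Bigl|\sum_{i\in I_a}z_i\Bigr|.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cr:generic}]
If all triangles were tied, an edge of maximal length would lie on a path of edges of that length joining two leaves. This would give $r_i=r_j$. So there is a strict triangle, and $\rho$ is the largest defect. Writing $z_i=\epsilon_i(r_i-\rho)$ for the long leaves, we obtain a solution of \eqref{eq:signs}. Here $\rho>0$ by linear independence.

For any solution of \eqref{eq:signs}, linear independence shows that $\sum\epsilon_i\neq0$, so the signs determine $\rho$. It also shows that there are at least three terms, and that no non-empty proper subsum vanishes.

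By \eqref{eq:flow}, an edge is therefore long if and only if it has long leaves on both sides, and its length is then determined. A short edge has only short leaves on one side. All triangles on that side are tied and the $r_i$ are distinct, so its length is the largest $r_i$ on that side. The long edges form a connected subtree, so $u$ determines the signs up to a simultaneous change.

Conversely, these formulas turn any solution of \eqref{eq:signs} into a solution of \eqref{eq:rho} with largest defect $\rho$. All its triangles have positive defect, so the fiber is a Lagrangian torus.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:equilateral}]
If (ii) holds and some triangle is strict, then there is a long edge, and hence a long leaf. Then $|z_i|=1-\rho>0$ for all $i$, which contradicts \eqref{eq:flow} for odd $n$. So (ii) holds if and only if all triangles are tied.

For the last assertion take the caterpillar triangulation, whose triangles have side lengths
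\[
 (1,1,u_1),\quad(u_1,1,u_2),\quad\dots,\quad(u_{n-4},1,u_{n-3}),\quad(u_{n-3},1,1).
\]
Put $u_j=1$ for even $j$, and let $u_j\in(0,1)$ be arbitrary for odd $j$. All triangles are then tied and non-degenerate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:Gr}]
The Grassmannian is the reduction of $V$ by $U(2)$, and the fibers of $\Psi_\Gamma$ are the sets $F_\Gamma(u)/U(2)$, where $\br$ varies with fixed sum \cite{NU}. A $K$-invariant Hamiltonian is $U(2)$-invariant. So the fiber is stably displaceable if (ii) fails. If $r_i\ne r_j$, the fiber is displaced by the transposition of $i$ and $j$, which lies in the connected group $U(n)$.
\end{proof}

If three of the sides have a common length $R$ larger than the sum of the others, then $\pol$ is the product of the spheres of the remaining sides. Indeed, the part of $S^2(R)^3$ on which the total vector has length less than $R$ is a disk bundle in $T^*SO(3)$. Theorem \ref{th:main} thus also classifies the fibers of the resulting systems on products of spheres with arbitrary radii.

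\begin{expl}\label{ex:S2S2}
Let $\br=(1,1,R,R,R)$ with $R>4$, so that $\pol$ is the monotone $S^2\times S^2$. Take $u_1=|x_1+x_2|$ and $u_2=|x_1+x_2+x_3|$. The triangle $(u_2,R,R)$ has larger defect than the other two, so these must be tied. Hence the stably non-displaceable fibers are those with $u_2=R$ and $0\le u_1\le1$. They correspond to the tori of \cite{FOOO12} and the antidiagonal sphere.
\end{expl}

\begin{expl}
Let $r_1,r_2,r_3$ be the side lengths of a non-degenerate triangle, and consider
\[
 \{x_1+x_2+x_3=0\}\cong SO(3)\subset S^2(r_1)\times S^2(r_2)\times S^2(r_3).
\]
This Lagrangian is a singular fiber for $\br=(r_1,r_2,r_3,R,R,R)$ with $R$ large. Its triangles are $(r_1,r_2,r_3)$, $(r_3,r_3,0)$, $(0,R,R)$ and $(R,R,R)$. So it is stably non-displaceable if and only if the largest of $r_1,r_2,r_3$ occurs at least twice.
\end{expl}

\end{document}
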